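# Marginal Fermi liquid scaling at the wall of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which scaling laws the optical conductivity of holographic massive gravity can obey. For an open set of couplings, Vegh's theory has a critical charge density at which the graviton mass vanishes on the extremal horizon. At this density we derive the low-energy complex conductivity in closed form, uniformly in $\omega/T$. It has the marginal Fermi liquid form, with ${\rm Re}\,\sigma^{-1}\propto\omega\coth(\omega/4T)$ and a logarithmic optical mass. We also prove that a law $|\sigma|\sim\omega^{-\gamma}$ with $0<\gamma<1$ cannot hold over a parametrically wide range anywhere in the ghost-free parameter space. A one-parameter deformation of the mass term does give such a law, including $\sigma\propto(-i\omega)^{-2/3}$, and we find its finite-temperature scaling function.

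## I. Introduction

In a Drude metal, $1/\sigma(\omega)$ is a linear function of $-i\omega$. The normal state of the cuprates behaves differently. Its mid-infrared conductivity resembles $(-i\omega)^{-2/3}$ [2]. Its optical scattering rate is $T$ times a function of $\omega/T$, and its optical mass grows like $\log(1/T)$ [3], as in a marginal Fermi liquid [4].

Vegh [1] introduced massive gravity as a holographic model of momentum relaxation. He found numerically that $|\sigma|\approx A\omega^{-\gamma}+B$ at intermediate frequencies, with an exponent that depends on the couplings. Similar fits had been reported for holographic lattices [5], but later numerical work found no such scaling regime [6,7]. On the analytic side, Davison [8] computed the low-frequency expansion at $T=0$ for one of the two mass terms, and Blake and Tong [9] found the DC conductivity. Neither calculation decides whether the theory has a scaling regime.

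Other holographic models show parts of the cuprate behavior. Power-law tails occur for probe branes [10] and in dilatonic scaling geometries [11,12]. Their visibility at finite temperature was studied in [13] for the $\omega^2$ tail of the Reissner-Nordström brane. Linear resistivity follows from coupling massive gravity to a dilaton [14], and marginal Fermi liquid transport appears as a $1/N^2$ effect of bulk fermions [15]. A few special black holes have exactly solvable conductivities [16].

Our goal is to replace the fit of [1] by derived scaling laws. We show that the original action, with no additional fields, has a marginal Fermi liquid conductivity at leading order in $N$. We also show that it has no sublinear power law, and we give a mass term that does. We are not aware of an earlier derivation of these scaling functions from a backreacted black brane.

## II. Breaking translational invariance

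With the AdS radius set to one, the action is

$$S=\int d^4x\sqrt{-g}\Big[R+6-\tfrac14F^2-V(\mathcal K)\Big].\tag{1}$$

Here $\mathcal K=\sqrt{g^{-1}f_{\rm ref}}$ and $f_{\rm ref}={\rm diag}(0,0,1,1)$ in the basis $(t,r,x,y)$. The potential is a symmetric function of the two non-zero eigenvalues $k_1,k_2$ of $\mathcal K$. The theory of [1], based on [17], has

$$V=-\alpha(k_1+k_2)-2\beta k_1k_2 .\tag{2}$$

General potentials of this type describe bulk solids [18]. We will use the family

$$V=\frac cn\Big[1-\det(1-\mathcal K)^n\Big],\qquad n=\frac{1+\gamma}2,\quad 0<\gamma\le1,\tag{3}$$

defined for $k_i<1$. At $\gamma=1$ this is (2) with $\alpha=-c$ and $\beta=c/2$. Conversely, rescaling the coordinates brings any theory (2) with $\alpha<0<\beta$ to this form, with $c=\alpha^2/2\beta$.

## III. Gravity background

The charged black brane is

$$ds^2=\frac1{r^2}\Big(\frac{dr^2}f-f\,dt^2+dx^2+dy^2\Big),\qquad A_t=\rho\,(r_h-r),$$

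where $\rho\neq0$ is the charge density. On this background $k_1=k_2=r$, and

$$2r\partial_rf-6f+6-V(r,r)-\tfrac12\rho^2r^4=0 .\tag{4}$$

The graviton mass is $m^2=\frac1{2r}\frac d{dr}V(r,r)$. It equals $-\alpha/r-2\beta$ for (2) and $c(1-r)^\gamma/r$ for (3). We define

$$w=\frac1W=\frac{m^2}{\rho^2r^2},\qquad U=\rho^2r^2f,\qquad \eta_0=-\frac{\partial_rf}{r^2},\qquad \xi=1-r .$$

Differentiating (4) gives

$$\partial_r\eta_0=-\rho^2(1+w),\qquad \eta_0(r_h)=4\pi T/r_h^2 .\tag{5}$$

The wall of stability of [1] is the locus $m^2(r_h)=0$. For the potential (3) with $0<c<6n$, the extremal horizon lies on the wall at the critical density

$$\rho_c^2=12-2c/n .\tag{6}$$

In the original theory this density exists whenever $\alpha<0$ and $\alpha^2<12\beta$. At fixed $\rho=\rho_c$, raising $T$ moves the horizon to $r_h<1$. Thus $m^2>0$ outside the horizon at every temperature.

## IV. Conductivity

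Let $s=-i\omega$, and let a prime denote $d/dz$, where $z=\int_0^rdr/f$. The perturbations at zero momentum obey

$$a''=s^2a+U(a-b),\qquad (Wb')'=s^2Wb-U(a-b).\tag{7}$$

Here $a$ is the gauge field and $b$ describes the graviton. For the potential (2) these equations are due to [9,19], and Appendix B shows that they hold for any $V$. We impose ingoing conditions as $z\to\infty$. We also set $Wb'=0$ at $z=0$, so that the boundary metric is not sourced. The conductivity is

$$\sigma=-\frac{a'(0)}{s\,a(0)} .$$

### A. Stability

Suppose that $m^2>0$ outside the horizon and ${\rm Re}\,s>0$. Multiplying (7) by $\bar a,\bar b$ and integrating gives

$$s\sigma|a(0)|^2=\int_0^\infty\!dz\Big[|a'|^2+W|b'|^2+U|a-b|^2+s^2\big(|a|^2+W|b|^2\big)\Big].\tag{8}$$

After division by $s$, the right side has positive real part. Hence $\sigma$ is analytic with ${\rm Re}\,\sigma>0$ in the upper half $\omega$-plane. For real $s>0$, $s\sigma$ is the minimum of (8) over real functions with $a(0)=1$.

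### B. Emergent scaling at the critical density

Define

$$\kappa=2\pi T,\qquad \epsilon=\max(|\omega|,\kappa),\qquad \lambda=\frac c{\rho^2}\Big(\frac2{\rho^2}\Big)^\gamma .$$

**Result 1.** *Take the potential (3) with $0<c<6n$, and fix $\rho=\rho_c$. The following hold as $\epsilon\to0$ with ${\rm Im}\,\omega\ge0$, uniformly in $\omega/T$ and including $T=0$. In the original theory, $\gamma=1$,*

$$\boxed{\ \frac1\sigma=\lambda\left\{2\pi T-i\omega\left[\log\frac\Lambda{4\pi T}-\psi\Big(1-\frac{i\omega}{4\pi T}\Big)\right]\right\}+o(\epsilon).\ }\tag{9}$$

*Here $\psi$ is the digamma function, and*

$$\Lambda=\rho^2e^{1/\lambda-1/2-\gamma_E+I},\qquad I=\int_0^1\Big[\frac{P(1)^2}{P(r)^2}-1\Big]\frac{dr}{1-r},\tag{10}$$

*where $P=1+(2-c/2)r+\rho^2r^2/4$ and $\gamma_E$ is Euler's constant. For $0<\gamma<1$,*

$$\boxed{\ \frac1\sigma=\lambda(2\pi T)^\gamma\,\frac{\Gamma(1-n)}{\Gamma(n)}\,\frac{\Gamma\big(n-\frac{i\omega}{4\pi T}\big)}{\Gamma\big(1-n-\frac{i\omega}{4\pi T}\big)}+o(\epsilon^\gamma).\ }\tag{11}$$

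At real frequencies, (9) gives

$${\rm Re}\,\frac1\sigma=\frac{\pi\lambda}2\,\omega\coth\frac\omega{4T}+o(\epsilon).\tag{12}$$

The resistivity is linear in $T$ with no residual term, in agreement with the DC formula of [9]. At fixed $\omega/T$, the optical mass $-{\rm Im}\,\sigma^{-1}/\omega$ grows like $\lambda\log(1/T)$. At $T=0$, $1/\sigma\simeq\lambda s\log(\Lambda/s)$. For example, $\alpha=-4$ and $\beta=2$ give $\rho_c=2$, $\lambda=1/2$ and $\Lambda=4\sqrt2\,e^{(5+\pi)/2-\gamma_E}$.

For $\gamma<1$, equation (11) interpolates between a resistivity $\lambda(2\pi T)^\gamma$ and a pure power law,

$$\sigma\simeq\frac{2^\gamma\,\Gamma(n)}{\lambda\,\Gamma(1-n)}\,(-i\omega)^{-\gamma},\qquad T\ll\omega\ll1 .$$

The choice $n=5/6$ gives the exponent $2/3$ and a phase of $60^\circ$. The window becomes arbitrarily wide as $T\to0$.

**Derivation.** Introduce $E=-sb$, $\phi=Wb'$, $\eta=a-b$ and $J=a'+\phi$. Then (7) becomes

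$$\begin{aligned}E'&=-sw\phi,&\phi'&=-sWE-U\eta,\\ \eta'&=J-(1+w)\phi,\qquad&J'&=s^2\eta-s(1+W)E,\end{aligned}\tag{13}$$

with $\phi(0)=0$. For every $z$ we have the exact relation

$$\frac1\sigma=\frac{E(z)+s\,\mathcal I(z)}{J(0)},\qquad \mathcal I(z)=\int_0^zw\phi\,dz-\eta(0).\tag{14}$$

To describe the $AdS_2$ throat, set $\zeta=\epsilon z$ and

$$\hat s=\frac s\epsilon,\quad\hat\kappa=\frac\kappa\epsilon,\quad\hat w=\frac w{\epsilon^\gamma},\quad\hat E=\frac E{\epsilon^\gamma},\quad\hat U=\frac U{\epsilon^2},\quad\hat\eta=\epsilon\eta .$$

The pair $(\hat s,\hat\kappa)$ lies in a compact set. It is therefore enough to prove (9) and (11) along a subsequence of any sequence with $\epsilon\to0$, and we may assume that $\hat s$ and $\hat\kappa$ converge. By Appendix A,

$$\frac{\rho^2\xi}{2\epsilon}\to\hat\kappa\coth\hat\kappa\zeta,\qquad\hat w\to\lambda(\hat\kappa\coth\hat\kappa\zeta)^\gamma,\qquad\hat U\to\frac{2\hat\kappa^2}{\sinh^2\hat\kappa\zeta}.\tag{15}$$

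Appendix C proves two facts for a suitably normalized solution.

(i) The pair $(\phi,\hat E)$ converges to a non-zero ingoing solution of

$$\partial_\zeta\hat E=-\hat s\hat w\phi,\qquad\partial_\zeta\phi=-\hat s\hat E/\hat w,\tag{16}$$

and $J(0)$ converges to the value $\phi_0$ of this solution at $\zeta=0$.

(ii) For small $\zeta$ and $z\ge1$, $\mathcal I=O(z^{1-\gamma})$ if $\gamma<1$. If $\gamma=1$, then $\mathcal I=J(0)L(r)+O(\zeta)$, where

$$L(r)=1+\int_0^r\frac{c\,\xi}{r^3}\,v\,dr,\qquad v(r)=\int_0^r\frac{r^2\xi}{f_0^2}\,dr,\tag{17}$$

and $f_0=\xi^2P(r)$ is the extremal emblackening factor.

We now solve (16). For $\hat\kappa>0$, put $\nu=\hat s/\hat\kappa$ and $\tau=\tanh^2\hat\kappa\zeta$. Then

$$\tau(1-\tau)\partial_\tau^2\phi+\big[1-n-(2-n)\tau\big]\partial_\tau\phi=\frac{\nu^2\,\phi}{4(1-\tau)} .$$

The ingoing solution is

$$\phi=(1-\tau)^{\nu/2}\,{}_2F_1\big(\tfrac\nu2,\ \tfrac\nu2+1-n;\ 1+\nu;\ 1-\tau\big),\qquad \phi_0=\frac{\Gamma(1+\nu)\Gamma(n)}{\Gamma(1+\frac\nu2)\Gamma(n+\frac\nu2)}\neq0 .$$

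For $\hat s=0$ this means $\phi=1$ and $\hat E=\lambda\hat\kappa^\gamma$. For $\hat\kappa=0$ the solution is $\phi=\zeta^nK_n(\hat s\zeta)$, whose expansion gives the $\hat\kappa\to0$ limits of the formulas below.

If $\gamma<1$, the connection formula [20, 15.3.6] gives

$$\frac\phi{\phi_0}=1+\frac\nu2\,\frac{\Gamma(-n)\,\Gamma(n+\frac\nu2)}{\Gamma(n)\,\Gamma(1-n+\frac\nu2)}\,\tau^n+O(\tau).$$

As $\zeta\to0$, the ratio $\hat E/\phi_0=-\hat w\,\partial_\zeta\phi/(\hat s\phi_0)$ therefore tends to the leading term of (11) divided by $\epsilon^\gamma$. By (ii), $s\mathcal I=\epsilon^\gamma O(\zeta^{1-\gamma})$. Taking $\epsilon\to0$ and then $\zeta\to0$ in (14) proves (11).

If $\gamma=1$, the logarithmic connection formula [20, 15.3.11] gives

$$\frac\phi{\phi_0}=1-\frac{\nu\tau}2+\frac{\nu^2\tau}4\Big[\log\tau-1+2\gamma_E+2\psi\big(1+\tfrac\nu2\big)\Big]+O(\tau^2\log\tau).$$

Hence, as $\zeta\to0$,

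$$\frac{\hat E}{\phi_0}=\lambda\Big\{\hat\kappa-\hat s\big[\log\hat\kappa\zeta+\gamma_E+\psi(1+\tfrac\nu2)\big]\Big\}+o(1).\tag{18}$$

Next we integrate (17) by parts. Using $P(1)=\rho^2/2$ and $\lambda=c/[2P(1)^2]$, we find as $\xi\to0$

$$L=1-\frac{c\,\xi^2v}{2r^2}+\frac c2\int_0^r\frac{dr}{\xi P^2}=1+\lambda\Big[\log\frac1\xi+I-\frac12\Big]+o(1).\tag{19}$$

By (15), $\log(1/\xi)=\log(\rho^2\zeta/2\epsilon)+O(\zeta^2)+o(1)$. When (18) and (19) are inserted in (14), the $\log\zeta$ terms cancel. Taking $\epsilon\to0$ and then $\zeta\to0$ proves (9) and (10). ∎

### C. Absence of a sublinear power law

We return to the potential (2), with arbitrary density and temperature, and set $r_h=1$. The vector modes are free of ghosts when $\alpha\le0$ and $\delta\equiv m^2(1)\ge0$ [19]. We exclude the massless case $\alpha=\delta=0$.

**Result 2.** *For each $0<\gamma<1$ and $D\ge1$ there is a finite number $K_*(\gamma,D)$ with the following property. If, for some $A>0$,*

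$$D^{-1}A\,\omega^{-\gamma}\le|\sigma(\omega)|\le D\,A\,\omega^{-\gamma}\qquad\text{for }\omega_1\le\omega\le\omega_2,$$

*then $\omega_2/\omega_1\le K_*$. The number $K_*$ does not depend on $\alpha,\beta,\rho$ or $T$.*

This applies with $D=2$ to the form $A\omega^{-\gamma}+B$ wherever $A\omega^{-\gamma}\ge2|B|$. The fit of [1] can thus be accurate over a limited range, but no choice of parameters turns it into a scaling regime.

**Derivation.** We first work at imaginary frequency, using variational estimates of the kind familiar for inhomogeneous strings [21]. Write $Y(s)=\sigma(is)$. In this subsection $C$ denotes absolute constants, and $\asymp$ means equality up to such constants. Integrating (5) gives

$$f=\frac{4\pi T}3(1-r^3)+\frac{\rho^2}{12}\xi^2(1+2r+3r^2)+\frac\delta6\xi^2(1+2r)+\frac{|\alpha|}6\xi^3,\tag{20}$$

$$w=\frac1{\rho^2}\Big(\frac{|\alpha|\xi}{r^3}+\frac\delta{r^2}\Big).$$

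Since $f(0)=1$, we have $\rho^2\le12$ and $f\ge\xi^3$. The function $W$ increases with $z$ toward $W_h=\rho^2/\delta\le\infty$.

Keeping only the terms $a'^2+s^2a^2$ in (8) gives $Y\ge1$. The trial functions $a=b=e^{-sz}$, $(a,b)=(e^{-sz},0)$ and $a=b=(1-sz)_+$ give, respectively,

$$Y\le1+W_h,\qquad Y\le1+4/s,\qquad Y\le\tfrac43\big[1+W(z=1/s)\big].\tag{21}$$

*Step 1.* We show that there is an absolute constant $C_0\ge7$ such that, if $0<s_1<s_2$ and $Y(s_2)\ge C_0$, then

$$\frac1{Y(s_1)}\le C\Big[\frac1{1+W_h}+\frac{s_1}{s_2}\log\Big(\frac{2s_2}{s_1}\Big)\frac1{Y(s_2)}\Big].\tag{22}$$

Put $z_i=1/s_i$ and $\xi_2=\xi(z_2)$. By (21), $W(z_2)\ge1$ and $w(z_2)\le8/[3Y(s_2)]$. Also $z_2\ge3/2$, so $f\ge\xi^3$ implies $\xi_2\le1/2$.

Let $(a,b)$ be the minimizer at $s_1$, and put $b_2=b(z_2)$. Truncation to $[0,1]$ does not increase (8), so $0\le a,b\le1$.

Suppose first that $b_2\le1/2$. At $s_2$ we use the trial functions

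$$\tilde b=\frac{b-b_2}{1-b_2}\,\mathbf 1_{z<z_2},\qquad\tilde a=\tilde b+\theta\,\frac{a-b}{1-b_2},$$

where $\theta=1$ up to $z_2$ and falls linearly to zero at $2z_2$. Because $W$ is increasing, Cauchy–Schwarz gives $s_2^2\int W\tilde b^2\le\int W\tilde b'^2$. We also have $|\tilde a|\le C$, and $b'^2\le Wb'^2$ for $z>z_2$. Therefore

$$s_2Y(s_2)\le C\,[\,s_1Y(s_1)+s_2\,].$$

This implies (22) once $C_0$ is large enough.

Suppose next that $b_2>1/2$. Either $b$ falls to $1/4$ before $2z_1$, or $b\ge1/4$ on $[z_1,2z_1]$. Apply Cauchy–Schwarz to $\int Wb'^2$ in the first case and to $s_1^2\int Wb^2$ in the second. Both give

$$\frac1{Y(s_1)}\le16\,s_1\int_{z_2}^{2z_1}w\,dz .\tag{23}$$

It remains to bound $w$. The inequality $W(z_2)\ge1$ implies $|\alpha|\xi_2\le\rho^2$. By (20), $f\asymp T\xi+(\rho^2+\delta)\xi^2$ for $\xi\le2\xi_2$. It follows that $z_2\ge\int_{\xi_2}^{2\xi_2}d\xi/f\ge\xi_2/[Cf(\xi_2)]$, and that for $z\ge z_2$

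$$\Big(\frac1\xi\Big)'=\frac f{\xi^2}\ge\frac{f(\xi_2)}{C\xi_2^2}\ge\frac1{C\xi_2z_2}.$$

Thus $\xi/\xi_2\le Cz_2/z$, and so $w\le4/W_h+Cw(z_2)z_2/z$. Inserting this in (23) and using $W_h\ge1$ proves (22).

*Step 2.* We transfer the assumed power law to imaginary frequency. The function $\mathcal H(s)=\log[Y(s)s^\gamma/A]$ is analytic for ${\rm Re}\,s>0$, is real for $s>0$, and obeys $|{\rm Im}\,\mathcal H|\le\pi$. Fix $s\in[\omega_1,\omega_2]$, and let $d\mu=s\,d\omega/[\pi(s^2+\omega^2)]$ be the Poisson measure on the real frequency axis. Conjugate harmonic functions that vanish at $s$ have equal $L^2(d\mu)$ norms, so

$$\int\big[{\rm Re}\,\mathcal H(-i\omega)-\mathcal H(s)\big]^2d\mu=\int\big[{\rm Im}\,\mathcal H(-i\omega)\big]^2d\mu\le\pi^2 .$$

If $\omega_2\ge9\omega_1$, the set $\omega_1\le|\omega|\le\omega_2$ has measure greater than $1/4$. On this set $|{\rm Re}\,\mathcal H|\le\log D$. Hence $Y(s)$ is within a factor $D'=De^{2\pi}$ of $As^{-\gamma}$ for all $s\in[\omega_1,\omega_2]$.

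*Step 3.* Write $\omega_2=K^3\omega_1$, and choose $s_1=K\omega_1$ and $s_2=K^2\omega_1$. Since $Y(\omega_2)\ge1$, we have $Y(s_2)\ge K^\gamma/D'^2$, which exceeds $C_0$ for large $K$. Using $Y(\omega_1)\le1+W_h$ in (22) gives

$$1\le CD'^2\big[K^{-\gamma}+K^{\gamma-1}\log2K\big].$$

This bounds $K$ in terms of $\gamma$ and $D$ alone. ∎

The logarithm in (22) cannot be removed, because (9) attains it at $T=0$.

## V. Discussion

The two-parameter theory has no sublinear power-law regime, but it does have a scaling regime at the critical density. There the scattering rate (12) is proportional to $T\,S(\omega/2T)$, with $S(x)=x\coth(x/2)$. Michon et al. [3] obtained this function as an approximation for electrons with a conformal marginal self-energy, and compared it with data on La$_{2-x}$Sr$_x$CuO$_4$. Here it is the exact low-energy limit of a classical black brane. They also showed, building on work of Norman and Chubukov, that the accompanying logarithm can imitate a sublinear power over a finite range.

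The scaling comes from the decay $w\sim z^{-\gamma}$ of the graviton mass in the throat. The closest earlier mechanism is that of Hartnoll and Hofman [22], where a lattice operator of $AdS_2$ dimension $1+\gamma/2$ relaxes momentum at a rate $T^\gamma$. That calculation is perturbative in the lattice, while (9) and (11) hold for every allowed $c$.

The results have several limitations. The density must be tuned to $\rho_c$ and held fixed as $T$ varies. For $\gamma<1$ the exponent is an input, through a potential that is non-analytic at the extremal horizon. We have established stability only for the zero-momentum modes that carry the current, and we have not included quantum corrections in the throat. Finally, the bulk solid is superluminal near the wall. For $\gamma=1$, the transverse equations of [8] give a squared phonon speed $|\alpha|/(2rm^2)=1/(2\xi)$. Stability at finite momentum, and a realization of (9) with subluminal bulk matter, remain open.

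## Appendix A: Equations for the background

From here on, the potential is (3), $\rho=\rho_c$, and constants may depend on $c$ and $\gamma$. Equation (4) integrates to

$$f=r^3\int_r^{r_h}\Big[\frac{\rho^2}4(1-r^4)+\frac c{2n}\xi^{1+\gamma}\Big]\frac{dr}{r^4}.$$

Together with (5), this gives $f\asymp\xi^2-\xi_h^2$ and $\eta_0\asymp\xi/r^2$ at small $T$, where $\xi_h=1-r_h$. For $r\ge1/2$,

$$f=\tfrac12\rho^2(\xi^2-\xi_h^2)\,[1+O(\xi^\gamma)],\qquad\eta_0=\rho^2\xi\,[1+O(\xi^\gamma)].$$

In particular, $\kappa=\frac12\rho^2\xi_h[1+o(1)]$ and $f_0-f=O(\epsilon^2)$.

Now consider $\zeta=\epsilon\int_\xi^1d\xi/f$, and fix a small $\xi_*$. The region $\xi>\xi_*$ contributes $O(\epsilon/\xi_*)$. In the remainder, replacing $f$ by its leading term makes a relative error $O(\xi_*^\gamma)$. This proves (15).

Write $\langle z\rangle=1+z$. Comparing $\xi'=-f$ with $\xi'=-C^{\pm1}(\xi^2-\xi_h^2)$ gives, for $z\le1/\epsilon$,

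$$r\asymp\min(z,1),\quad\xi\asymp\langle z\rangle^{-1},\quad f\asymp\langle z\rangle^{-2},\quad W\asymp r^3\langle z\rangle^\gamma .\tag{A1}$$

The same comparison gives, for all $z$,

$$\hat f\equiv f/\epsilon^2\le C\hat\kappa^2/\sinh^2(\hat\kappa\zeta/C).\tag{A2}$$

We also need $\chi\equiv\partial_\zeta\hat w/2\hat w=-\frac f{2\epsilon}\big(\frac\gamma\xi+\frac3r\big)$. Both $\chi$ and $\partial_\zeta\chi$ are functions of $\xi$, $f$ and $\eta_0$, so they converge along with (15). Using $f\le C\xi^2$, we find for $z\ge1$

$$\chi^2+|\partial_\zeta\chi|+\hat U\le C\hat f,\qquad|\chi|\sqrt{\hat w}\le C\hat f^{\,1/2+\gamma/4}.\tag{A3}$$

## Appendix B: Equations for perturbations

Replace $dx$ by $dx+h$ in the metric, with $h=h_t\,dt+h_z\,dz$, and add $a\,(dx+h)$ to the gauge field. Then $k_2=r$ and $k_1^2=r^2+r^2(h_z^2-h_t^2)/f$. At quadratic order, any symmetric $V$ therefore enters only through $m^2$. With $H=\dot h_z-h_t'$, the Lagrangian is

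$$\mathcal L=\tfrac12(\dot a^2-a'^2)+\frac{H^2}{2r^2f}+\rho aH+\frac{m^2}{2r^2}(h_t^2-h_z^2).$$

Following [19], we define $\rho b=\partial\mathcal L/\partial H$. The equations for $h$ give $\rho h_t=-Wb'$ and $\rho h_z=-W\dot b$. Substituting these in $H=\rho r^2f(b-a)$ gives the second equation of (7). Varying $a$ gives the first.

## Appendix C: Matching

The ingoing solutions form a two-dimensional space, so some non-zero ingoing solution has $\phi(0)=0$. Since $W\asymp z^3$ near the boundary, this solution has bounded $a,b$ and $\phi=O(z^3)$. We prove (i) and (ii) for any such solution. Because $\phi_0\ne0$, it follows that $J(0)\neq0$, so the solution is unique up to scale for small $\epsilon$.

**The throat.** Put $p=\sqrt{\hat w}\,\phi$ and $q=\hat E/\sqrt{\hat w}$. Equations (13) imply

$$\begin{aligned}\partial_\zeta q&=-\hat sp-\chi q,\\ \partial_\zeta p&=-\hat sq+\chi p-\sqrt{\hat w}\,\hat U\hat\eta,\\ \partial_\zeta^2\hat\eta&=\big[\hat s^2+(1+w)\hat U\big]\hat\eta-2\epsilon^\gamma\chi\sqrt{\hat w}\,p .\end{aligned}\tag{C1}$$

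For $\Psi=(p,q,\hat\eta,\partial_\zeta\hat\eta)$, this has the form $\partial_\zeta\Psi=(M+Q(\zeta))\Psi$. Here $M$ is the constant matrix formed by the $\hat s$-dependent terms and the trivial equation for $\hat\eta$. The ingoing solutions obey

$$e^{\hat s\zeta}\Psi(\zeta)=\Psi_\infty-\int_\zeta^\infty e^{(M+\hat s)(\zeta-\zeta')}Q(\zeta')\,e^{\hat s\zeta'}\Psi(\zeta')\,d\zeta',$$

with $\Psi_\infty=(c_1,c_1,c_2,-\hat sc_2)$. The matrix exponential is bounded by $C[1+\min(\zeta'-\zeta,1/|\hat s|)]$. We normalize $|c_1|+|c_2|=1$ and pass to a subsequence on which $c_1,c_2$ converge. There are two cases, and the bounds in each hold on any half-line $\zeta\ge\zeta_0>0$.

- If $\hat\kappa$ has a positive limit, (A2) and (A3) give $\|Q\|\le Ce^{-\zeta/C}$.
- If $\hat\kappa\to0$, then $|\hat s|=1$. We replace $p$ by $p+\chi q/\hat s$, which trades the terms $-\chi q$ and $\chi p$ for a term $(\partial_\zeta\chi-\chi^2)q/\hat s$. Then $\|Q\|\le C\zeta^{-1-\gamma/2}$.

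In both cases the Volterra series is dominated uniformly in $\epsilon$. Hence $\Psi$ converges, locally uniformly in $\zeta>0$, to an ingoing solution of the limit of (C1). In this limit the last equation decouples, and

$$\hat\eta=c_2\,e^{-\hat s\zeta}\,\frac{\hat s+\hat\kappa\coth\hat\kappa\zeta}{\hat s+\hat\kappa}.\tag{C2}$$

**The outer region.** Define $\Omega=\rho^2f\eta-\eta_0\phi$. Equations (5) and (13) give the exact relations

$$\Omega'=\rho^2fJ+s\eta_0WE,\qquad\frac\phi f=-\int_0^z\frac{r^2\Omega+sWE}f\,dz,\qquad\eta=\frac{\Omega+\eta_0\phi}{\rho^2f}.\tag{C3}$$

Fix a small $\zeta_1$, put $z_1=\zeta_1/\epsilon$, and define

$$N=\sup_{0<z\le z_1}\Big(|J|+\frac{|\phi|}{r^3}+\frac{|\eta|}{\langle z\rangle}\Big)<\infty .$$

Convergence in the throat bounds $J$, $\phi$, $\hat\eta$ and $\hat E$ at $z_1$ independently of $\epsilon$. Let $C_1$ denote constants that may depend on $\zeta_1$, and let $X=C_1+\zeta_1^2N$. The first equation of (13) gives

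$$|E(z)|\le C_1\epsilon^\gamma+CN\epsilon\int_z^{z_1}\langle z\rangle^{-\gamma}dz.\tag{C4}$$

Consequently

$$\epsilon\sup|E|+\epsilon\int_0^{z_1}\langle z\rangle^\gamma|E|\,dz\le CX .$$

We now use the equation for $J'$ and then the three relations (C3), in that order. With (A1) they give

$$|J|\le CX,\qquad|\Omega|\le\frac{CX}{\langle z\rangle},\qquad|\phi|\le CXr^3,\qquad|\eta|\le CX\langle z\rangle .$$

Thus $N\le C(C_1+\zeta_1^2N)$. Choosing $C\zeta_1^2<1/2$ bounds $N$ independently of $\epsilon$.

**Proof of (i).** The bound on $N$ shows that the limiting $\hat\eta$ is $O(\zeta)$. But (C2) diverges like $1/\zeta$ unless $c_2=0$. Hence $\hat\eta\to0$ and $|c_1|\to1$, and (C1) reduces to (16).

Next, (C4) and the equation for $J'$ give

$$|E|\le C\epsilon^\gamma(\epsilon\langle z\rangle)^{-1/2},\qquad|J(z)-J(0)|\le C(\epsilon\langle z\rangle)^{\gamma+1/2}.\tag{C5}$$

At fixed $\zeta$, the current $J=\partial_\zeta\hat\eta+(1+w)\phi$ has the same limit as $\phi$. Letting $\zeta\to0$ in (C5) shows that $J(0)\to\phi_0$.

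**Proof of (ii).** For $\gamma<1$, the claim follows from $|w\phi|\le C\langle z\rangle^{-\gamma}$ and $|\eta(0)|\le N$.

For $\gamma=1$, integrate the first relation of (C3) inward from $z_1$. Both $\Omega(z_1)$ and $\xi(z_1)$ are $O(\epsilon)$, so (C5) gives

$$\Omega=-\rho^2\xi J(0)+O(\epsilon).$$

The other two relations, together with $f=f_0[1+O(\epsilon^2\langle z\rangle^2)]$, then yield

$$\frac\phi f=\rho^2J(0)\,v+O\big(\epsilon r^3\langle z\rangle^3\big),\qquad\eta(0)=-J(0)+O(\epsilon).$$

Finally, $\int w\phi\,dz=\int w\,(\phi/f)\,dr$, and the error term contributes $O(\epsilon z)$ to this integral. Therefore $\mathcal I=J(0)L(r)+O(\zeta)$, as claimed.
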